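# Periodic Lyapunov exponents and uniform expansion for smooth maps

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a $C^\infty$ local diffeomorphism which is topologically conjugate to an expanding map is itself expanding, provided the Lyapunov exponents of its periodic points are bounded away from zero. We assume neither non-uniform expansion, nor a dominated splitting, nor any regularity of the conjugacy. We also give an application related to a conjecture of A. Katok.

## 1. Introduction

Uniform expansion is a condition on all the orbits of a map, and one would like to detect it on as few of them as possible. Let $g$ be a local diffeomorphism of a closed connected Riemannian manifold $M$ of dimension $d$. We say that $g$ is *expanding* on a compact set $X$ with $g(X)\subset X$ if $\|Dg^n(x)^{-1}\|$ decays exponentially, uniformly on $X$. We say that $g$ is *topologically expanding* if it is topologically conjugate to a $C^1$ expanding map of a closed manifold.

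By Alves, Araújo and Saussol [AAS] and Cao [Ca], expansion can be tested on invariant measures. Castro, Oliveira and Pinheiro [COP] reduced the test to periodic orbits. They proved that a topologically expanding $C^2$ local diffeomorphism is expanding if there is $\chi>0$ such that
$$\prod_{j=0}^{n-1}\|Dg(g^jz)^{-1}\|\le e^{-\chi n}\qquad\text{whenever } g^nz=z. \tag{1}$$
This is *non-uniform expansion* on the periodic set. When $d\ge2$ it depends on the metric, and it asks more than the intrinsic condition
$$\text{all eigenvalues of } Dg^n(z) \text{ have modulus at least } e^{\chi n}\qquad\text{whenever } g^nz=z. \tag{2}$$
The last section of [COP] derives (2) from a Hölder conjugacy and leaves open the passage from (2) to (1).

The closest later results are the following.

- Dai [Da, Theorem 1] extended the criterion (1) to $C^1$ maps whose periodic points are dense in the nonwandering set. He obtained expansion from (2) when there is a dominated splitting with a one-dimensional weakest bundle [Da, Theorem 2].
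- Rodriguez Hertz [RH, Corollary 3.7] proved that a $C^{1+\alpha}$ local diffeomorphism which is Hölder conjugate to an expanding map is expanding.
- Kalinin [Ka] proved that periodic eigenvalues control the growth of any Hölder cocycle over a hyperbolic system. Bochi [Bo] showed that this fails for continuous cocycles.

A topological conjugacy turns $Dg$ into a cocycle over an expanding map which is merely continuous, so Kalinin's theorem does not apply. Our main result says that, for smooth maps, (2) is nevertheless enough.

**Theorem A.** *Let $g:M\to M$ be a topologically expanding $C^\infty$ local diffeomorphism. If (2) holds for some $\chi>0$, then $g$ is expanding.*

**Remark 1.1.** Condition (2) is also necessary, so Theorem A characterizes the expanding maps among the smooth topologically expanding ones. The price is smoothness. The theorem does not contain the finite-regularity statements quoted above, and we do not know whether it holds for $C^r$ maps with $r$ fixed.

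The main ingredient needs no hypothesis on periodic points.

**Theorem B.** *Let $g:M\to M$ be a topologically expanding $C^\infty$ local diffeomorphism. There are $C,\gamma>0$ with the following property. For every embedded $C^\infty$ disk $\Delta\subset M$, of any dimension, there are $x\in\Delta$ and $i_0\geq0$ such that*
$$\|Dg^n v\|\ge C^{-1}e^{\gamma n}\|v\|\qquad\text{for all } n\ge0,\ i\ge i_0,\ v\in Dg^i(T_x\Delta).$$

In Section 3 we show that, under (2), all inverse branches contract exponentially at the points of an expanding set. In Section 4 we prove Theorem B by induction on the dimension. In Section 5 we use the inductive step to produce, from a zero exponent, a point that falls into an expanding set and has an almost neutral past. This contradiction proves Theorem A.

Several ideas are borrowed. Rescaling until the top derivative contracts is due to Yomdin [Yo]. Times of bounded geometry for smooth disks were studied by Burguet [Bu] and by Ben Ovadia and Burguet [BB]. Repeated splitting of a continuum is the usual source of entropy for expansive maps [Kt]. The use of irreducibility to find short connecting words comes from the theory of matrix products [Fe].

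## 2. Preliminaries: inverse branches

From now on $g$ is a topologically expanding $C^\infty$ local diffeomorphism. Fix $\Lambda\ge2$ strictly larger than all the norms $\|Dg(x)^{\pm1}\|$. Let $\pi:\widetilde M\to M$ be the universal cover, $G$ a lift of $g$, and $\phi=G^{-1}$.

In an adapted metric, the lift of an expanding map has a contracting inverse. The lifts of the conjugacy and of its inverse are uniformly continuous. Hence $g$ has a fixed point $p$, and:

**(E)** For all $R,\epsilon>0$ there is $n_0$ such that $\operatorname{dist}(x,y)\le R$ implies $\operatorname{dist}(\phi^nx,\phi^ny)\le\epsilon$ for $n\ge n_0$.

In particular, for large $n$ all the sets $g^{-n}(x)$ are $\epsilon$-dense. We use three known results.

**Theorem 2.1** ([Sc], [SS]; see also [Ca]). *If $X$ is compact and $g(X)\subset X$, then $\lim\frac1n\log\max_X\|(Dg^n)^{-1}\|=-\min_\mu\lambda_{\min}(\mu)$. Here $\mu$ ranges over the ergodic measures on $X$, and $\lambda_{\min}$ is the smallest Lyapunov exponent.*

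**Theorem 2.2** (Pesin's invariant manifolds, [Ru]). *Let $\mu$ be ergodic. If $\mu$ has a negative exponent, there are distinct points whose forward orbits stay as close as we wish. If $\mu$ has exactly $k$ positive exponents, then for almost every backward orbit $(y_{-n})$ there is an embedded $C^\infty$ $k$-disk through $y_0$, each point of which has a backward orbit approaching $(y_{-n})$ exponentially fast.*

**Theorem 2.3** ([Ka, Theorem 1.3]). *Let $\mathcal A$ be a Hölder $GL(d,\mathbb R)$-cocycle over a two-sided full shift on finitely many symbols. Suppose that $\mathcal A(\omega,i)$ has spectral radius at most $e^{\lambda i}$ whenever $\omega$ has period $i$. Then for each $\epsilon>0$ there is $C$ with $\|\mathcal A(\omega,i)\|\le Ce^{(\lambda+\epsilon)i}$ for all $\omega$ and $i\geq 0$.*

For $x\in M$ put
$$\beta_n(x)=\max_{g^ny=x}\|Dg^n(y)^{-1}\|=\max_{\pi\tilde x=x}\|D\phi^n(\tilde x)\|.$$

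**Lemma 2.4.** *No invariant measure has a negative exponent. The derivatives of $\phi^n$ of any fixed order are uniformly bounded by $e^{o(n)}$. Moreover,*
$$\beta_n(x)\le\Lambda^m\beta_{n+m}(g^mx),\qquad|\beta_n(x)-\beta_n(x')|\le e^{o(n)}\operatorname{dist}(x,x').\tag{3}$$

*Proof.* The first claim follows from Theorem 2.2 and (E). Theorem 2.1 then gives $\|D\phi^n\|\le e^{o(n)}$. For $s\ge2$, the chain rule writes $D^s\phi^n$ as a sum of $O(n)$ terms
$$D\phi^{n-i-1}\cdot D^j\phi\,(D^{s_1}\phi^i,\dots,D^{s_j}\phi^i),\qquad j\ge2,\quad s_1+\dots+s_j=s.$$
The bound follows by induction on $s$. The first inequality in (3) is the chain rule, and the second is the case $s=2$. ∎

**Lemma 2.5.** *If an ergodic measure has exactly $k<d$ positive exponents, there is an embedded $C^\infty$ $k$-disk $\Delta$ such that $\beta_n(z)$ does not decay exponentially for any $z\in\Delta$.*

*Proof.* The smallest exponent is zero, so a typical backward orbit satisfies $\frac1n\log\|Dg^n(y_{-n})^{-1}\|\to0$. Let $\Delta$ be the disk of Theorem 2.2. Take $z\in\Delta$, with its backward orbit $(z_{-n})$. Fix $\delta>0$ and put $m=\lfloor\delta n\rfloor$.

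Since $\|Dg^{n+m}(y_{-n-m})^{-1}\|\le\beta_n(y_{-m})\beta_m(y_0)$, we have $\beta_n(y_{-m})\ge e^{-o(n)}$. The distance from $z_{-m}$ to $y_{-m}$ is exponentially small in $n$. So (3) gives first $\beta_n(z_{-m})\ge e^{-o(n)}$ and then $\beta_{n+m}(z)\ge\Lambda^{-m}e^{-o(n)}$. As $\delta$ is arbitrary, the lemma follows. ∎

## 3. Backward contraction: from periodic points to expanding sets

In this section we assume (2). The difficulty is that a product of matrices can have large norm and small spectral radius, so closing up a single orbit segment is not enough.

Let $A:T_x^*M\to T_{gx}^*M$ be given by $A\xi=\xi\circ Dg(x)^{-1}$. A *subquotient* is a quotient $E$ of two nested smooth $A$-invariant subbundles of $T^*M$, with the induced metric. Put $\beta_n^E=\max_{g^ny=p}\|A^n|E_y\|$. Then $\beta^{T^*M}_n=\beta_n(p)$.

**Lemma 3.1.** *For every subquotient $E$, the sequence $\beta_n^E$ decays exponentially.*

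*Proof.* We use induction on the rank of $E$.

*Step 1: the reducible case.* Suppose $E$ has a proper nonzero smooth invariant subbundle $F$. Let $g^ny=p$, let $\xi\in E_y$ be a unit vector, and put $m=\lfloor\delta n\rfloor$. The component of $A^{n-m}\xi$ in $F$ has norm at most $e^{o(n)}$. The orthogonal component has norm at most $\Lambda^m\beta_n^{E/F}$. Hence
$$\beta_n^E\le e^{o(n)}\beta_m^F+\Lambda^{2m}\beta_n^{E/F},$$
which decays exponentially if $\delta>0$ is small. From now on we assume that there is no such $F$.

*Step 2: a finite-dimensional space of sections.* By (2) there is a closed ball $V$ around $p$, in a suitable chart, on which the inverse branch $h_p$ fixing $p$ satisfies $\|Dh_p\|\le\vartheta<1$. Call an inverse branch $h$ of $g^n$ a *loop of length $n$* if $h(V)\subset V$. A loop acts on sections of $E$ over $V$ by
$$h^*\ell(x)=A^n\ell(hx).$$
This action is induced by the pull-back of $1$-forms. By Lemma 2.4, its norm on $C^r$ sections is at most $e^{o(n)}$.

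Fix $r$ with $\vartheta^r<\Lambda^{-2}$. The derivatives of $h_p^m$ of each order are $O(\vartheta^m)$. By Taylor's formula and the chain rule, $h_p^*$ therefore has spectral radius at most $\vartheta^r$ on the $C^r$ sections whose $(r-1)$-jet at $p$ vanishes. These form a closed invariant subspace of finite codimension. So the generalized eigenspaces with eigenvalues of modulus at least $\Lambda^{-2}$ span a finite-dimensional space $\mathcal H$, and
$$\operatorname{dist}_{C^r}\big((h_p^m)^*\ell,\mathcal H\big)\le C\Lambda^{-2m}\|\ell\|_{C^r},\qquad|(h_p^m)^*\ell(p)|\ge\Lambda^{-m}|\ell(p)|.\tag{4}$$
In particular $\mathcal H\ne0$.

The same construction works in $C^{r'}$ for $r'>r$, and the spectral projections agree on $C^{r'}$. Since $C^{r'}$ is dense in $C^r$, it gives the same space $\mathcal H$. Thus the elements of $\mathcal H$ are $C^\infty$.

*Step 3: short connections.* Let $0\ne\ell\in\mathcal H$. Let $F_x$ be the span of the vectors $A^i\ell(z)$ with $i\geq0$, $z\in\operatorname{int}V$ and $g^iz=x$. Then $AF_x\subset F_{gx}$, and $\dim F_x$ is lower semicontinuous. The dimension is maximal on an open set, which some iterate of $g$ maps onto $M$. So it is constant, and $F$ is a nonzero smooth invariant subbundle. Hence $F=E$.

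By compactness there are $N$ and $\epsilon_0>0$ with the following property. Let $\mathcal U$ be the set of sections of $C^r$ norm one that are $\epsilon_0$-close to the unit sphere of $\mathcal H$. For every $\ell\in\mathcal U$ and every unit linear form $\zeta$ on a fiber $E_x$, there are $i\le N$ and $z\in V$ with
$$g^iz=x,\qquad\operatorname{dist}(z,\partial V)\ge\epsilon_0,\qquad|\zeta(A^i\ell(z))|\ge\epsilon_0.\tag{5}$$

*Step 4: long products.* Suppose that $\beta_n^E\ge e^{-o(n)}$ along a sequence $n\to\infty$. For such an $n$, choose $y\in g^{-n}(p)$ and a unit form $\zeta$ on $E_y$ with $|A^n\xi|\ge\beta_n^E|\zeta(\xi)|$ for all $\xi\in E_y$.

Given $\ell\in\mathcal U$, take $i$ and $z$ as in (5) with $x=y$. Let $h$ be the inverse branch of $g^{n+i}$ with $h(p)=z$. By (E), $h$ is a loop if $n$ is large, and $|h^*\ell(p)|\ge\epsilon_0\beta_n^E$.

Put $H=h\circ h_p^m$, where $m=\lfloor\delta n\rfloor$ and $\delta=\chi/(4\log\Lambda)$. By (4),
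$$|H^*\ell(p)|\ge\Lambda^{-m}e^{-o(n)},\qquad\operatorname{dist}_{C^r}(H^*\ell,\mathcal H)\le\Lambda^{-2m}e^{o(n)}.$$
Also $\|DH\|\le\vartheta^me^{o(n)}$. These estimates are uniform in $\ell$. We can therefore fix $n>2/\chi$ so large that, for every $\ell\in\mathcal U$, the loop $H$ is a contraction, $|H^*\ell(p)|\ge\Lambda^{-2m}$, and $H^*\ell/\|H^*\ell\|_{C^r}\in\mathcal U$.

Iterating, we obtain contracting loops $H_1,H_2,\dots$, taken from a finite set and each of length at least $n$, with
$$\|D(H_1\circ\dots\circ H_i)(p)\|\ge C^{-1}\Lambda^{-2mi}\ge C^{-1}e^{-\chi ni/2}\qquad\text{for all } i.\tag{6}$$

Use this finite set, together with $h_p^n$, as an alphabet. For a two-sided sequence $\omega$ put
$$x(\omega)=\lim_{j\to\infty}\omega_{-1}\circ\dots\circ\omega_{-j}(p),\qquad\mathcal A(\omega)=D\omega_0(x(\omega)).$$
This cocycle is Hölder, because the letters are contractions. A sequence of period $i$ gives a periodic point of $g$, and by (2) the corresponding product has spectral radius at most $e^{-\chi ni}$. Theorem 2.3 gives $\|\mathcal A(\omega,i)\|\le Ce^{-(\chi n-1)i}$. Since $x(\omega)=p$ when the past of $\omega$ is constantly $h_p^n$, this contradicts (6). ∎

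**Proposition 3.2.** *Assume (2). If $g$ is expanding on a compact set $X$ with $g(X)\subset X$, then $\beta_n$ decays exponentially, uniformly on $X$.*

*Proof.* There are $\rho,\kappa>0$ such that, for $x\in X$, the inverse branch of $g^m$ along the orbit of $x$ sends $B(g^mx,\rho)$ into $B(x,Ce^{-\kappa m})$. Choose $N$ such that $g^{-N}(p)$ is $\rho$-dense. Then $x$ is $Ce^{-\kappa m}$-close to a point of $g^{-m-N}(p)$. By (3),
$$\beta_n(x)\le\Lambda^{m+N}\beta_{n+m+N}(p)+e^{o(n)}e^{-\kappa m}.$$
Take $m=\lfloor\delta n\rfloor$ with $\delta>0$ small, and apply Lemma 3.1. ∎

## 4. Smooth disks: uniformly expanded tangent planes

Condition (2) is not used in this section. We write $\|\cdot\|_s$ for the $C^s$ norm. We repeatedly use the chain rule and the interpolation inequality in the form
$$\|\mathcal N\cdot w\circ h\|_s\le\|\mathcal N\|_0\|Dh\|_0^s\|w\|_s+C\|w\|_{s-1},\qquad\|w\|_{s-1}\le C'\|w\|_0^{1/s}\|w\|_s^{1-1/s}.\tag{7}$$
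Here $\mathcal N$ is matrix valued, $C$ depends on $s$, $\|\mathcal N\|_s$ and $\|h\|_s$, and $C'$ depends on $s$ and the domain.

A *frame* is a chart $\exp_z\circ R$, where $z\in\widetilde M$ and $R:\mathbb R^k\times\mathbb R^{d-k}\to T_z\widetilde M$ is an isometry. All radii below are so small that frames are $2$-bi-Lipschitz on the regions considered.

An *$(r,\rho)$-plaque* of dimension $k$ is the image in a frame of the graph of a smooth map $\psi:\overline B{}^k(\rho)\to\mathbb R^{d-k}$ with $\psi(0)=0$ and $\|D^s\psi\|_0\le\rho^{1-s}/10$ for $1\le s\le r$. The inverse function theorem gives, for $r\geq2$:

**(P)** Let $\Xi$ be a smooth map into $\widetilde M$, defined on a ball of radius $1/L$ in $\mathbb R^k$. Suppose its derivatives of orders $1,\dots,r$ are bounded by $L$, and $\|D\Xi(0)v\|\ge|v|/L$ for all $v$. Then its image contains an $(r,\rho)$-plaque, with $\rho$ depending only on $r$ and $L$.

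We prove the following statement by induction on $k$.

**$(S_k)$** *There is $c>0$ such that for every large $r$ there is $\rho>0$ with the following property. Given $\rho'>0$ and $n_0$, there is $n_1$ such that every $k$-dimensional $(r,\rho')$-plaque $P$ admits a time $n\in[n_0,n_1]$ and a $k$-dimensional $(r,\rho)$-plaque $P'$ with*
$$\phi^n(P')\subset P,\qquad\|D\phi^n|TP'\|\le e^{-2cn}.$$

The point is that $\rho$ does not depend on $\rho'$. For $k=0$ plaques are points and $(S_0)$ is trivial. The arguments below include that case, with all derivatives in the base variable equal to zero.

### 4.1. Moves

Fix $k<d$ and assume $(S_k)$. Choose integers $a$, $b$, $q$ with
$$ca\ge2\log\Lambda,\qquad cb\ge(a+3)\log\Lambda,\qquad q>b,$$
and such that $(S_k)$ applies with $r=q$. Let $\rho$ be the corresponding radius and put $B=\overline B{}^k(\rho)$. The *box* of a frame is the image of $B\times\{|y|\le2\rho\}$.

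Choose $K_q$ so that all $(q,\rho)$-plaques satisfy $\|\psi\|_q\le K_q-1$. A *graph* is a frame together with a smooth map $\psi:B\to\mathbb R^{d-k}$ such that
$$\|\psi\|_0\le\rho,\qquad\|D\psi\|_0\le1/5,\qquad\|\psi\|_q\le K_q.$$
We identify a graph with its image in $\widetilde M$.

Let $\psi$ be a graph and $B'\subset B$ a ball of radius $\xi$. By (P), the part of $\psi$ above the middle half of $B'$ contains a plaque whose size depends only on $\xi$. Apply $(S_k)$ to it, with $n_0$ large in terms of $\xi$. We get a time $n$, bounded in terms of $\xi$, and a $(q,\rho)$-plaque $\psi'$ in a new frame. We call this time and this frame a *move of $\psi$ through $B'$*, of length $n$.

By (E), $\phi^n$ sends the new box into the part of the old box above $B'$. Write $\phi^n=(\Phi_1,\Phi_2)$ in the two frames. For a graph $\varphi$ in the old frame, put
$$F_\varphi(x,y)=\Phi_2(x,y)-\varphi(\Phi_1(x,y)).$$
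The equation $F_\varphi(x,\varphi'(x))=0$ says that $\phi^n(\varphi')\subset\varphi$. In that case $h(x)=\Phi_1(x,\varphi'(x))$ is the restriction of $\phi^n$ to $\varphi'$ in base coordinates, and $\partial_yF_\varphi$ represents the action of $D\phi^n$ on normal spaces. Since $n_0$ is large, for $\varphi=\psi$ we have, with a factor $2$ to spare,
$$\|Dh\|\le e^{-cn},\qquad\|(Dh)^{-1}\|\le\Lambda^n,\qquad\|(\partial_yF_\varphi)^{\pm1}\|\le\Lambda^n.\tag{8}$$

**Lemma 4.1.** *Given $\xi$ and $L$, there is $\eta_0>0$ with the following property. Consider a move of $\psi$ through a ball of radius $\xi$, and graphs $\varphi_0,\varphi_1$ in the frame of $\psi$. Suppose the three graphs have $C^{q+1}$ norm at most $L$, and $\|\varphi_i-\psi\|_0\le\eta_0$. Then $F_{\varphi_i}=0$ has a unique solution $\varphi_i'$ near $\psi'$. This solution is a graph and satisfies (8). Moreover:*

1. *The differences $w=\varphi_1-\varphi_0$ and $w'=\varphi_1'-\varphi_0'$ satisfy $w'=\mathcal N\cdot w\circ h$. Here $h$ is the base map of $\varphi_0$, $\|\mathcal N^{\pm1}\|_0\le\Lambda^n$, and $\|\mathcal N\|_b,\|h\|_b$ are bounded in terms of $\xi$ alone.*
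2. *For $s>q$ we have $\|D^s\varphi_0'\|_0\le\frac12\|D^s\varphi_0\|_0+C$, where $C$ depends only on $\xi$, $s$ and $\|\varphi_0\|_{s-1}$.*

*Proof.* Since $n$ is bounded, the maps $(\Phi_1,\Phi_2)$ have uniformly bounded derivatives of every order. By interpolation, $\varphi_i$ is $C^q$-close to $\psi$. The implicit function theorem gives $\varphi_i'$, which is $C^q$-close to $\psi'$. So it is a graph, and (8) persists.

For (1), note that
$$F_{\varphi_1}(x,\varphi_1'(x))-F_{\varphi_1}(x,\varphi_0'(x))=w(h(x)).$$
So we can take $\mathcal N^{-1}=\int_0^1\partial_yF_{\varphi_1}(x,\varphi_0'+uw')\,du$. Its $C^b$ norm involves only the $C^{b+1}$ norms of the graphs, which are at most $K_q$.

For (2), differentiating the equation $s$ times gives
$$D^s\varphi_0'=(\partial_yF_{\varphi_0})^{-1}\,D^s\varphi_0(h)\,(Dh,\dots,Dh)+\text{terms in derivatives of }\varphi_0,\varphi'_0\text{ of order}<s.$$
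Since $\Lambda^ne^{-csn}\le1/2$, the claim follows by induction on $s$. ∎

In this situation we say that $\varphi_i$ *follows* the move, and we call $\varphi_i'$ its *transform*.

For each graph fix a move through $B$, called its *standard move*. By Lemma 4.1(1), (7) and the choice of $b$, there is $0<\zeta<\min(1,\rho)$ such that, for standard moves,
$$\|w\|_0\le\zeta\|w\|_b\quad\Longrightarrow\quad\|w'\|_b\le\Lambda^{-(a+1)n}\|w\|_b.\tag{9}$$
This $\zeta$ depends neither on $L$ nor on $\eta_0$. Moves through balls of radius $\zeta/4$ are called *special*. We use only these two kinds of moves, and we let $N$ bound their lengths.

Using Lemma 4.1(2), choose successively large constants $K_s$ for $s>q$. Call a graph *$r$-tame* if $\|\psi\|_s\le K_s$ for $q<s\le r$. Then transforms of $r$-tame graphs are $r$-tame, and any graph becomes $r$-tame after a number of moves bounded in terms of its $C^r$ norm. Finally, fix $\eta_0$ as in Lemma 4.1 for $L=K_{q+1}$ and both kinds of moves.

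The *chain* of a graph $\psi_0$ is the sequence $\psi_0,\psi_1,\dots$ in which each term is the transform of the preceding one by its own standard move. We write $T_i$ for the total length of the first $i$ moves.

### 4.2. Separating two graphs

If $\inf|w|\ge\epsilon$, the two graphs are at distance at least $\epsilon/4$ in $\widetilde M$. While they follow common moves, their transforms lie in a common box. So (E) gives:

**(D)** Two graphs with $\inf|w|\ge\epsilon$ can follow common moves only for a time bounded in terms of $\epsilon$.

We need a version for graphs that may intersect.

**Lemma 4.2.** *For $0<\eta\le\eta_0$ there are $N_0,N_1$ with the following property. Suppose two $(q+1)$-tame graphs have followed common moves for a time at least $N_0$, and their difference now satisfies $\eta/2\le\|w\|_0\le\eta$. Then one can choose successive moves of the first graph, followed by the second, so that $\|w\|_0>\eta$ within time $N_1$.*

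*Proof.* We first bound the rate at which $w$ can decay. Go back to a stage that precedes the present one by a time $T\in[N_0,N_0+N]$, and let $v$ be the difference at that stage. After a total time $T'\ge T$ from that stage, the difference is
$$w_{T'}=\mathcal N\cdot v\circ h_{T'},\qquad\|\mathcal N^{\pm1}\|_0\le\Lambda^{T'}.$$
By (8), the set $h_T(B)$ has diameter at most $2\rho e^{-cT}$. Its subset $h_{T'}(B)$ contains the ball of radius $\rho\Lambda^{-T'}$ around $x_0=h_{T'}(0)$.

Let $Q$ be the Taylor polynomial of $v$ at $x_0$ of degree $a-1$, and let $|Q|$ be the size of its largest coefficient. Since $\|v\|_a\le2K_q$,
$$\eta/2\le\Lambda^T\sup_{h_T(B)}|v|\le C\Lambda^T\big(|Q|+e^{-caT}\big)\le C\Lambda^T|Q|+C\Lambda^{-T}.$$
Fix $N_0$ with $C\Lambda^{-N_0}\le\eta/4$. Then $|Q|$ is bounded below in terms of $\eta$.

On a ball of radius $R\le\min(1,\rho\Lambda^{-T'})$ around $x_0$ we have $\sup|v|\ge C^{-1}|Q|R^{a-1}-CR^a$. Taking for $R$ a small multiple of $\Lambda^{-T'}$, we obtain
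$$\|w_{T'}\|_0\ge\epsilon_1\Lambda^{-aT'},\tag{10}$$
where $\epsilon_1>0$ depends only on $\eta$ and on the constants of §4.1.

Now apply standard moves, and stop if $\|w\|_0$ ever exceeds $\eta$. By (10), the conclusion of (9) cannot hold at every stage of a long time interval. So within a bounded time we reach a stage where $\|w\|_0>\zeta\|w\|_b$. By (10) again, $\|w\|_0$ is bounded below at that stage.

Let $B'\subset B$ be a ball of radius $\zeta/4$ containing a maximum point of $|w|$. Since $\|Dw\|_0<\|w\|_0/\zeta$, we have $|w|\ge\|w\|_0/2$ on $B'$. After a special move through $B'$,
$$\inf|w'|\ge\Lambda^{-N}\|w\|_0/2.$$
Continue with standard moves. By (D), the distance exceeds $\eta$ within a bounded time. ∎

### 4.3. Gaining one dimension

Part (a) of the next proposition is the inductive step. Part (b) is used in Section 5.

**Proposition 4.3.** *For every $\epsilon\in(0,1)$ there is $\sigma>0$ such that for every large $r$ there is $\rho_*>0$ with the following property. Given $L$ and $n_0$, there is $n_1$ such that the following holds.*

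*Let $\psi(t,\cdot)$, $|t|\le1/L$, be a smooth family of graphs in a common frame. Suppose that $\|\psi\|_r\le L$ in the variables $(t,x)$, and that*
$$|\psi(t,x)-\psi(t',x)|\ge|t-t'|/L.$$
*Let $(\psi_i,T_i)$ be the chain of $\psi(0,\cdot)$. Then there are $n\in[n_0,n_1]$ and a $(k+1)$-dimensional $(r,\rho_*)$-plaque $P$ such that:*

*(a) $\phi^n(P)$ lies in the union of the graphs $\psi(t,\cdot)$, and $\|D\phi^n|TP\|\le e^{-\sigma n/3}$.*

*(b) Each $x\in\phi^n(P)$ lies on a graph $\psi(t,\cdot)$ that follows the moves of the chain as long as $T_i\le(1-\epsilon)n$. For these $i$, its $i$-th transform contains $G^{T_i}x$ and is $\epsilon$-close to $\psi_i$ in the $C^1$ norm.*

*Proof.* Choose $\eta\le\eta_0/2$ so small that graphs at $C^0$ distance at most $2\eta$ are $\epsilon$-close in $C^1$. Take $N_0,N_1$ from Lemma 4.2 and put
$$\sigma=\min\{c,\ \epsilon/(12N_1)\}.$$
Let $r>q$ satisfy $\Lambda e^{-\sigma(r-1)/2}\le1/2$.

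A bounded number of moves of the chain makes all the graphs with small $|t|$ $r$-tame, and preserves the hypotheses with a larger $L$. We may enlarge $n_0$, and the final estimates absorb a bounded initial time. So we assume that all the graphs are $r$-tame.

*Step 1: a path along which the parameter is expanded.* Let $\tau>0$ be small and put $J=[-\tau,\tau]$. Apply the moves of the chain to the graphs with $t\in J$, until the first time $n_*$ at which this family has $C^0$ diameter greater than $\eta$. We call this an *exit*. By (D), $n_*$ is bounded in terms of $\tau$ and $L$. By Lemma 4.1(1), $n_*\to\infty$ uniformly as $\tau\to0$. So we may assume $n_*\ge N_0$.

At an exit, choose $t<t'$ in $J$ whose graphs are more than $\eta$ apart. Let $t_1$ be the first parameter after $t$ whose graph is at distance $\eta/2$ from that of $t$. Let $t_2$ be the last parameter before $t'$ whose graph is at distance $\eta/2$ from that of $t'$. Then $t_1<t_2$. Replace $J$ by the shorter of the intervals $[t,t_1]$ and $[t_2,t']$.

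The length of $J$ has been at least halved. The new family has diameter at most $\eta$, and its two end graphs are at distance $\eta/2$. Apply Lemma 4.2 to these end graphs. The whole family follows the resulting moves until its next exit, which occurs within time $N_1$.

Repeating this, we obtain an infinite sequence of moves, with cumulative times $T_i'$. The intervals $J$ shrink to a parameter $t_*$.

*Step 2: rescaling the parameter.* Let $\psi^i(t,\cdot)$ be the $i$-th transform of $\psi(t,\cdot)$ along this sequence, where it is defined. For a small $\delta>0$ and $|u|\le1$, put
$$\Psi_i(u,x)=\psi^i\big(t_*+\delta e^{-\sigma T_i'}u,\ x\big),\qquad W_i=\partial_u\Psi_i.$$

*Claim.* There is $0<\theta<\eta/5$, independent of $L$, $\delta$ and $\tau$, with the following property. If $\Psi_i$ is defined on $[-1,1]\times B$ with $\|W_i\|_{r-1}\le1$ and $\|W_i\|_0\le\theta$, then $\Psi_{i+1}$ is defined there and $\|W_{i+1}\|_{r-1}\le1$.

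Indeed, the graphs $\Psi_i(u,\cdot)$ are within $\eta+\theta\le\eta_0$ of the graph whose move is being used, so they follow it. Let $m$ be its length. Differentiating the implicit equation in $u$ gives
$$W_{i+1}=e^{-\sigma m}\,\mathcal N\cdot W_i\circ H,\qquad H(u,x)=\big(e^{-\sigma m}u,\ \Phi_1(x,\Psi_{i+1}(u,x))\big),$$
where $\mathcal N=(\partial_yF)^{-1}$.

Tameness and $\|W_i\|_{r-1}\le1$ bound $\|\Psi_i\|_r$. By the implicit function theorem they also bound $\|\Psi_{i+1}\|_r$, $\|\mathcal N\|_{r-1}$ and $\|H\|_{r-1}$. These bounds do not depend on $L$, $\delta$ or $\tau$. Since $\|W_{i+1}\|_0\le\Lambda^m\theta$, (8) gives, for small $\theta$,
$$\|DH\|\le e^{-\sigma m}+C\theta\le e^{-\sigma m/2}.\tag{11}$$
By (7), $\|W_{i+1}\|_{r-1}\le\frac12+C\theta^{1/(r-1)}$. This proves the claim.

Choose $\delta\le1/(2L)$ with $L\delta\Lambda^{n_0}\le\theta$, and take $\tau\le\delta/2$. Then $\|W_0\|_{r-1}\le1$. Let $n=T_i'$ be the first time at which $\|W_i\|_0>\theta$. Since $\|W_i\|_0\le L\delta\Lambda^{T_i'}$, we have $n>n_0$.

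To bound $n$ from above, put $j=\lceil3\sigma n_*\rceil$. The $j$-th exit after the first occurs at a time $T\le n_*+jN_1$. Since $\sigma N_1\le1/12$, the interval $J$ kept at that exit has length at most
$$2\tau\,2^{-j}\le\delta e^{-\sigma T}.$$
If $n>T$, this interval lies in the rescaled domain, so its end graphs are within $2\theta<\eta/2$ of each other. This is a contradiction. Hence, if $\tau$ is small enough,
$$n\le n_*+(3\sigma n_*+1)N_1\le(1+\epsilon)n_*.\tag{12}$$
The choices of $\delta$ and $\tau$ do not depend on the family, so this provides $n_1$.

*Step 3: the plaque.* At time $n=T_i'$ we have $\|W_i\|_{r-1}\le1$ and $\|W_i\|_0>\theta$. So $|W_i|\ge\theta/2$ on a ball in $[-1,1]\times B$ whose radius depends only on $\theta$ and $\rho$.

Let $\Xi_i(u,x)$ be the point of $\widetilde M$ with coordinates $(x,\Psi_i(u,x))$. On this ball, $\Xi_i$ is bounded in $C^r$ and $\|D\Xi_i\,v\|\ge\theta|v|/C$. By (P), its image contains an $(r,\rho_*)$-plaque $P$, with $\rho_*$ independent of $L$ and $n_0$.

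The map $\phi^n\circ\Xi_i$ equals $\Xi_0$ composed with the successive maps $H$. By (11),
$$\|D\phi^n|TP\|\le C\theta^{-1}e^{-\sigma n/2},$$
which gives (a) when $n_0$ is large.

By (12), $(1-\epsilon)n<n_*$. Before time $n_*$ our moves are those of the chain, and the rescaled graphs are within $\eta+\theta$ of the chain. This gives (b). ∎

**Corollary 4.4.** *$(S_k)$ holds for $0\le k\le d$.*

*Proof.* Assume $(S_k)$, and let $P$ be a $(k+1)$-dimensional $(r,\rho')$-plaque with $r$ large. Fixing one base coordinate $t$ cuts $P$ into $k$-dimensional slices $P_t$, with $\operatorname{dist}(P_t,P_{t'})\ge|t-t'|/2$.

Apply $(S_k)$ with order $q$ to the middle half of $P_0$, as in the definition of a move. After a bounded time we obtain a graph. By the implicit function theorem, as in Lemma 4.1, the slices with small $|t|$ give a family satisfying the hypotheses of Proposition 4.3. The constant $L$ depends only on $r$ and $\rho'$.

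Apply the proposition with $\epsilon=1/2$ and $n_0$ large enough to absorb the initial time. This gives $(S_{k+1})$, with constant $c=\sigma/8$ and radius $\rho_*$. ∎

*Proof of Theorem B.* Let $k=\dim\Delta$, and fix an order $r_k$ and a radius $\rho$ for which $(S_k)$ holds. A lift of $\Delta$ contains an $(r_k,\rho')$-plaque for some $\rho'$.

Applying $(S_k)$ repeatedly gives $(r_k,\rho)$-plaques $P_1,P_2,\dots$, reached at times $m_1<m_2<\dots$. The gaps $m_{j+1}-m_j$ are bounded independently of $\Delta$. The compact sets $\phi^{m_j}(P_j)$ are nested, so they have a common point. Between times $m_j$ and $m_{j+1}$, the tangent plane along its orbit is expanded by at least $e^{2c(m_{j+1}-m_j)}$. The theorem follows with $i_0=m_1$. ∎

**Remark 4.5.** Let $Y_k$ be the set of pairs $(x,\Pi)$ in the Grassmann bundle of $k$-planes that satisfy the inequality of Theorem B for all $i\ge0$. This set is compact and forward invariant. The proof shows that every $(r_k,\rho')$-plaque has a point whose tangent plane, projected to $M$, enters $Y_k$ within a time bounded in terms of $\rho'$.

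## 5. Proof of Theorem A

Assume (2), and suppose that $g$ is not expanding. By Theorem 2.1, some ergodic measure has fewer than $d$ positive exponents. Let $k<d$ be the largest number of positive exponents among such measures.

*Step 1: an expanding set.* Let $Z\subset M$ be the projection of $Y_{k+1}$. Every ergodic measure on $Z$ lifts to $Y_{k+1}$, so it has at least $k+1$ positive exponents. By the choice of $k$, it has $d$ of them. Hence $g$ is expanding on $Z$, and Proposition 3.2 gives $\gamma_0>0$ with
$$\beta_n(z)\le Ce^{-\gamma_0n}\qquad(z\in Z).\tag{13}$$

*Step 2: a chain with long neutral stretches.* Take the $k$-disk of Lemma 2.5, and use the moves of §4.1 in dimension $k$. By $(S_k)$, a forward image of a lift of this disk contains a graph $\psi_0$.

Let $(\psi_i,T_i)$ be its chain, and let $x_*$ be the point with $G^{T_i}x_*\in\psi_i$ for all $i$. By Lemma 2.5 and (3), $\beta_n(\pi x_*)$ does not decay exponentially. Let $Y$ be the $\omega$-limit set of the tangent plane to $\psi_0$ at $x_*$, in the Grassmann bundle of $M$. By (8), the planes in $Y$ are uniformly expanded.

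Suppose every ergodic measure on $Y$ projected to a measure with $d$ positive exponents. Every ergodic measure on the orbit closure of $\pi x_*$ lifts to $Y$, so $g$ would be expanding on this closure. That contradicts Proposition 3.2. Hence some ergodic measure $\nu$ on $Y$ projects to a measure with exactly $k$ positive exponents, and these are the exponents along the planes.

For a $k$-plane $\Pi\subset T_xM$, let $\Theta(x,\Pi)$ be the logarithm of the Jacobian of the induced map
$$T_xM/\Pi\to T_{gx}M/Dg\,\Pi.$$
The function $\Theta$ is smooth. Denote its Birkhoff sums by $\Theta_n$. By Lemma 2.4 the remaining exponents of $\nu$ vanish, so $\int\Theta\,d\nu=0$.

The orbit of our plane accumulates on a point of $Y$ that is generic for $\nu$, and the gaps $T_{j+1}-T_j$ are bounded. So for each $\epsilon>0$ there is $C_\epsilon$ with the following property: for every $n_1$ there are arbitrarily large $j$ such that
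$$\Theta_n\big(G^{T_j}x_*,\,T\psi_j\big)\le\epsilon n+C_\epsilon\qquad\text{for all } n\le n_1.\tag{14}$$

*Step 3: the contradiction.* Fix a small $\epsilon$, and then $r\ge r_{k+1}$ and $\rho_*$ as in Proposition 4.3. Let $e$ be a unit vector in $\mathbb R^{d-k}$. For large $j$ the graph $\psi_j$ is $r$-tame. So the family $\psi_j+te$ satisfies the hypotheses of that proposition, with $L$ independent of $j$.

Given $n_0$, take the corresponding $n_1$, and then a large $j$ satisfying (14). We obtain a time $n\in[n_0,n_1]$ and a $(k+1)$-dimensional $(r,\rho_*)$-plaque $P$.

By Remark 4.5, there is $z\in P$ such that $\pi z$ enters $Z$ within a time that does not depend on $n_0$. By (3) and (13),
$$\beta_n(\pi z)\le C'_\epsilon\,e^{-\gamma_0n}.\tag{15}$$

Let $x=\phi^nz$, and let $\Pi$ be the tangent plane at $x$ to the graph $\psi_j+te$ through $x$. By Proposition 4.3(b), up to time $(1-\epsilon)n$ the orbits of $x$ and of $G^{T_j}x_*$ visit the same boxes. By (E), they are therefore $\epsilon$-close at all these stages, except for a number of final ones bounded in terms of $\epsilon$.

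At those stages the two graphs are $\epsilon$-close in $C^1$ and bounded in $C^2$, so the tangent planes are $C\epsilon$-close. They remain so, with a larger $C$, during the at most $N$ iterates of the next move. Since $\Theta$ is Lipschitz and bounded, (14) gives
$$\Theta_n(x,\Pi)\le C_0\,\epsilon n+C''_\epsilon.$$
Here $C_0$ depends only on $g$ and the moves, and not on $\epsilon$.

The map induced by $Dg^n$ on the quotient by $\Pi$ has Jacobian $e^{\Theta_n(x,\Pi)}$. Consequently
$$\beta_n(\pi z)\ge\|Dg^n(\pi x)^{-1}\|\ge\exp\Big(-\frac{C_0\,\epsilon n+C''_\epsilon}{d-k}\Big).$$
If $C_0\epsilon<\gamma_0$ and $n_0$ is large, this contradicts (15). ∎

## 6. Katok's conjecture: a pointwise version

Katok conjectured that Hölder conjugacy to an expanding map, or to an Anosov diffeomorphism, forces the same kind of hyperbolicity (see [COP, §4]). The expanding case is the theorem of Rodriguez Hertz quoted above. For diffeomorphisms, Gogolev [Go] gave a $C^{1+\mathrm{Lip}}$ counterexample. For smooth endomorphisms, Theorem A shows that a Hölder inequality is needed only at the periodic points, and with no uniformity in the constants.

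**Corollary C.** *Let $g$ be a $C^\infty$ local diffeomorphism of $M$, and let $h$ be a homeomorphism with $h\circ g=f\circ h$, where $f$ is expanding. Suppose there is $\alpha>0$ such that every periodic point $z$ of $g$ has a constant $C_z$ with*
$$\operatorname{dist}(x,z)\le C_z\operatorname{dist}(hx,hz)^\alpha\qquad\text{for all } x \text{ near } z.$$
*Then $g$ is expanding.*

*Proof.* Let $\lambda>1$ be an expansion rate of $f$. Suppose $g^nz=z$, and let $H$ be the inverse branch of $g^n$ fixing $z$. For $x$ near $z$, the distance from $H^mx$ to $z$ is $O(\lambda^{-\alpha nm})$.

We now use the cone argument of [COP, §4]. Suppose $DH(z)$ had spectral radius greater than $\lambda^{-\alpha n}$. A narrow cone around its generalized eigenspaces of largest modulus is invariant under $H$ near $z$, and the points in this cone would converge to $z$ more slowly than the rate above. So (2) holds with $\chi=\alpha\log\lambda$, and Theorem A applies. ∎

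Finally, an expanding map satisfies (1) in an adapted metric. So, for topologically expanding $C^\infty$ local diffeomorphisms, (2) does imply non-uniform expansion on the periodic set, whatever the regularity of the conjugacy.
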